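# Exact results on the tolerance dependence of the overlap transition in hard-sphere liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A liquid attracted to a frozen copy of itself can undergo a first-order transition between phases of low and high overlap. The endpoint of this transition depends on the tolerance $a$ used to define the overlap, a dependence so far known from the hypernetted-chain (HNC) approximation and from simulation. We treat hard spheres of diameter $\sigma$ and packing fraction $\varphi$ without any closure or replica trick. In every dimension $d$, we determine the limit $a\to0$ of the Franz-Parisi potential and prove an inequality that the HNC scaling solution violates. For $d\to\infty$ at fixed $2^d\varphi$ and $s=a\sqrt d/\sigma$, we enclose the quenched potential between two explicit functions, which merge both for $s\to0$ and for $s\to\infty$. The critical point lies at $2^d\varphi_c=5.246$ in the first limit and at $2^d\varphi_c\simeq(3+2\sqrt2)/\mathrm{erfc}(s/2)$ in the second. For annealed coupling we obtain the entire critical line. At these densities the liquid is known to mix rapidly, so the highest overlap critical temperature cannot in general define the onset of glassiness.

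## I. INTRODUCTION

The mean-field theory of glasses takes the overlap between two configurations as its order parameter. For configurations $X=\{x_i\}$ and $Y=\{y_j\}$ of a liquid, the overlap is proportional to

$$\mathcal N(X,Y)=\#\{(i,j):|x_i-y_j|<a\},\tag{1}$$

where $a$ is a tolerance. The Franz-Parisi (FP) potential $V_a(Q)$ is the cost of holding $Y$ at an overlap $Q$ per particle with a quenched equilibrium configuration $X$ [1]. A source $\epsilon$ conjugate to $Q$ can induce a first-order transition, which ends in a critical point [1,2].

Guiselin, Tarjus and Berthier [3] showed that the location of this point depends on $a$. Within HNC they found a nonmonotonic critical density, with a minimum near $a=0.08\sigma$. They argued heuristically that, in $d=3$, the critical overlap vanishes as $a^{3/2}|\ln a|^{1/2}$ when $a\to0$. They also proposed the highest critical temperature, $T_c^{\max}=\max_aT_c(a)$, as a candidate static definition of the onset of glassy behavior. Later simulations, at fixed tolerance, support a critical point of the random-field Ising class in $d=3$ [4].

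Controlled calculations on liquids rely on large $d$. Replica theory then places the dynamical transition at $2^d\varphi\approx4.8\,d$ [5]. Ikeda and Zamponi recently allowed the replicated molecules to dissociate [6]. Their second-virial functional contains the species that appear below, but they analyze it at $2^d\varphi\sim d\ln d$ and without a source. It is also known, from glassy spin models, that a transition between coupled copies is distinct from an ideal glass transition [7] and need not imply one [8].

Here we solve the coupled problem rigorously at the much lower densities $2^d\varphi=O(1)$. The transition is already present there, in a liquid that is not glassy at all.

Section II gives an exact representation of the constrained liquid and two consequences valid in any dimension. Section III states the solution for $d\to\infty$, and Sec. IV extracts the critical endpoint. We conclude in Sec. V. The large-$d$ solution is proved in the Appendix.

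## II. STATISTICAL MECHANICS OF THE CONSTRAINED LIQUID

We work in a periodic box $\Lambda$ of large side $L$. The unit of volume is that of a ball of radius $\sigma$, so the number density is $\rho=2^d\varphi$.

The reference $X$ is a grand-canonical hard-sphere configuration of activity $\lambda_0$ and mean density $\rho$. The constrained liquid has activity $\lambda$, an extra weight $e^{\beta\epsilon\mathcal N}$, and partition function $\Xi(X)$. With $\mathbb E$ the average over $X$, we define

$$P=\frac{\mathbb E\ln\Xi(X)}{|\Lambda|},\qquad \beta V_a(Q)=\sup_\epsilon\Big\{\beta\epsilon Q-\frac{P(\epsilon)-P(0)}{\rho}\Big\}.\tag{2}$$

Unless stated otherwise, the FP potential refers to $\lambda=\lambda_0$. We return to the fixed-density ensemble in Sec. IV D.

Let $a<\sigma/2$ and $\epsilon\geq0$. The balls of radius $a$ around the points of $X$, which we call traps, are disjoint, and each holds at most one sphere. Write the weight of a sphere in a trap as $1+(e^{\beta\epsilon}-1)$ and expand, as is done for associating fluids [9]. This gives

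$$\Xi(X)=\sum_{S\subset X}\zeta^{|S|}\int du_S\;\mathbf 1\{S+u\text{ has no overlaps}\}\;\Xi_{\rm f}(S+u),\qquad \zeta=\lambda(e^{\beta\epsilon}-1)\Big(\frac a\sigma\Big)^d.\tag{3}$$

Each site of $S$ carries a *bound* sphere, displaced by a vector $u$ that is averaged uniformly over the ball of radius $a$. The factor $\Xi_{\rm f}$ is the partition function, at activity $\lambda$, of the remaining *free* spheres among these obstacles.

We will repeatedly use the following fact: enlarging the domain of the free spheres by a volume $v$ multiplies $\Xi_{\rm f}$ by a factor between $1$ and $e^{\lambda v}$.

Setting $u=0$ in Eq. (3) defines a sticky-site model, with pressure $P_0(\zeta)$. It resembles random pinning [10], except that the pinned set fluctuates. Two general properties follow.

**Theorem 1.** *Fix $d$, $\lambda$ and $\lambda_0$. The following statements hold uniformly in $L$.*

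*(a) At equal $\zeta$,*

$$|P-P_0|\le\rho\,[\lambda+\lambda_0\ln(1+\zeta)]\,[(1+2a/\sigma)^d-1].\tag{4}$$

*Consequently, for $0<Q<1$,*

$$\beta V_a(Q)=Q\,d\ln(\sigma/a)+v_0(Q)+O(a/\sigma),\tag{5}$$

*where $v_0(Q)=\sup_\zeta\{Q\ln(\zeta/\lambda)-[P_0(\zeta)-P_0(0)]/\rho\}$ does not depend on $a$.*

*(b) Let $g_{01}$ be the pair correlation between the reference and the constrained liquid, and $g_{12}$ that between two independent constrained copies. For $0\le\zeta\le1$, all $r$, and all $r'<a$,*

$$g_{12}(r)\le C\,[1+(a/\sigma)^d g_{01}(r')^2],\tag{6}$$

*with $C$ independent of $a$ and $\epsilon$.*

*Proof.* (a) Displacing the obstacles changes $\ln\Xi_{\rm f}$ by at most $\lambda|S|[(1+a/\sigma)^d-1]$. Dropping the indicator in Eq. (3) then gives the upper bound on $P$.

For the lower bound, keep only the sites that have no other site within $\sigma+2a$, so that the indicator equals one. Each discarded site reduces the sticky-site partition function by at most a factor $1+\zeta$. The pair density of $X$ is at most $\rho\lambda_0$, so discarded sites have density at most $\rho\lambda_0[(1+2a/\sigma)^d-1]$. This proves Eq. (4).

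Next, $0\le P_0-\rho\ln(1+\zeta)\le\lambda$. We can therefore choose a fixed interval of $\ln\zeta$ at whose ends the expression defining $v_0(Q)$ is at least $1$ below its maximum over the interval. On this interval, $\beta\epsilon=d\ln(\sigma/a)+\ln(\zeta/\lambda)+O((a/\sigma)^d)$. The expression maximized in Eq. (2) is concave in $\epsilon$, so for small $a$ its supremum is attained there too. Equation (5) follows.

(b) Given $X$, the mean density at a point is the local activity times the probability that the ball of radius $\sigma$ around that point is empty. The local activity is $\lambda e^{\beta\epsilon}$ in a trap and $\lambda$ elsewhere. The probability is at least the inverse partition function of the ball. At most $4^d$ traps meet the ball, so it is at least $c=e^{-\lambda}2^{-4^d}$.

The density $\rho_1$ of the constrained liquid thus obeys $c\lambda\le\rho_1\le\lambda+\lambda_0$, and $g_{01}(r')\ge c\lambda e^{\beta\epsilon}/\rho_1$. The traps fill a mean volume fraction $\rho(a/\sigma)^d$. The Cauchy-Schwarz inequality therefore gives $\rho_1^2g_{12}(r)\le\lambda^2[1+\rho(a/\sigma)^de^{2\beta\epsilon}]$. Combining these bounds proves Eq. (6). ∎

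The HNC solution of Ref. [3] in $d=3$ has $Q\to0$, while $g_{01}$ and $g_{12}$ both grow as $a^{-3/2}|\ln a|^{1/2}$ at short distance. By the proof above, the mean overlap is at least $c$ at $\zeta=1$. Since it increases with $\epsilon$, a state with $Q\to0$ eventually has $\zeta\le1$. Equation (6) then forces $g_{12}=O(|\ln a|)$.

That scaling solution therefore cannot describe true hard spheres at any density. According to Eq. (5), the natural regime at small tolerance is instead $Q=O(1)$ and $\beta\epsilon=d\ln(\sigma/a)+O(1)$.

## III. LARGE-DIMENSION LIMIT AND THE FRANZ-PARISI POTENTIAL

We now take $L\to\infty$ and then $d\to\infty$, with

$$\lambda_0=Be^B,\qquad a\sqrt d/\sigma\to s\in[0,\infty).$$

Two bound spheres whose sites are at distance $\sigma e^{h/d}$ overlap with the limiting probability

$$\theta(h)=\tfrac12\,\mathrm{erfc}\Big(\frac{h+s^2}{2s}\Big),$$

a function familiar from replica theory [5]. For $s=0$ it vanishes when $h>0$. We define

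$$\kappa_+=1-\int_0^\infty e^h\theta\,dh=\mathrm{erfc}(s/2),\qquad \kappa_-=1+\int_0^\infty e^h\ln(1-\theta)\,dh.\tag{7}$$

These two numbers are close. For $\theta\le1/2$ one has $0\le-\ln(1-\theta)-\theta\le\theta^2$. Together with $\mathrm{erfc}\,x\le e^{-x^2}$ for $x\ge0$, this gives

$$0\le\kappa_+-\kappa_-\le\tfrac s3\,e^{-s^2/2}.\tag{8}$$

Let $I(y)=y-y\ln y$ and $H(Q)=-Q\ln Q-(1-Q)\ln(1-Q)$. The second-virial pressure of free spheres among obstacles of density $t$ is

$$p(\lambda,t)=\max_{y\ge0}\big[I(y)+y\ln\lambda-\tfrac12y^2-yt\big].\tag{9}$$

The maximum is reached at $ye^y=\lambda e^{-t}$. Finally, set

$$\psi_\kappa(Q)=p(\lambda,BQ)+B[H(Q)+Q\ln\zeta]-\tfrac12(1-\kappa)B^2Q^2.\tag{10}$$

**Theorem 2.** *Fix $B,\lambda,\zeta>0$. In the above limit, $\rho\to B$ and the following hold.*

*(a) Every limit point of the quenched pressure satisfies*

$$\max_{0\le Q\le1}\psi_{\kappa_-}(Q)\le P\le\max_{0\le Q\le1}\psi_{\kappa_+}(Q).\tag{11}$$

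*For $s=0$, the two bounds coincide.*

*(b) For $\lambda=\lambda_0$ and every $s$, the annealed pressure $|\Lambda|^{-1}\ln\mathbb E\,\Xi$ converges to*

$$\max_{t\ge0}\big[2p(\lambda,t)+I(t)+t\ln(\lambda\zeta)-\tfrac12(2-\kappa_+)t^2\big]-p(\lambda,0).\tag{12}$$

The truncation of the virial series at second order is the expected behavior of the liquid at large $d$ [11]. Here it is proved for the coupled system, including through the transition and with no assumption of spatial homogeneity.

To obtain the FP potential, take $\lambda=\lambda_0$ and define $y_Q$ by $y_Qe^{y_Q}=Be^{B(1-Q)}$. Differentiating Eq. (10) gives $\psi_\kappa(Q)-p(\lambda,0)=B[Q\ln(B\zeta/\lambda)-U_\kappa(Q)]$, where

$$U_\kappa(Q)=\int_0^Q\ln\frac{Bq}{(1-q)y_q}\,dq-\tfrac12\kappa BQ^2.\tag{13}$$

In terms of the random overlap $Q_{\rm rand}=\rho(a/\sigma)^d$, one has $\beta\epsilon=\ln(B\zeta/\lambda)-\ln Q_{\rm rand}+o(1)$. We take the Legendre transform as in Theorem 1, noting that $P$ is monotonic in $\zeta$, so Eq. (11) holds locally uniformly. For $0<Q<1$ this yields

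$$\operatorname{conv}U_{\kappa_+}(Q)-o(1)\;\le\;\beta V_a(Q)+Q\ln Q_{\rm rand}\;\le\;\operatorname{conv}U_{\kappa_-}(Q)+o(1),\tag{14}$$

where conv denotes the convex envelope.

The last term of Eq. (13) drives the transition. Bound spheres inherit from the reference the property of avoiding one another. They thereby save a fraction $\kappa$ of their mutual excluded volume, which acts as an attraction. A larger tolerance blurs this inheritance and lowers $\kappa$.

## IV. EXACT RESULTS FOR THE CRITICAL ENDPOINT

### A. Behavior at small tolerance

When $a\sqrt d/\sigma\to0$, Eq. (14) determines the potential exactly, with $\kappa=1$. Using $dy_Q/dQ=-By_Q/(1+y_Q)$, we find

$$U_1''(Q)=\frac{1-D(Q)}{Q(1-Q)},\qquad D(Q)=BQ(1-Q)\frac{y_Q}{1+y_Q}.\tag{15}$$

The derivative of $\ln[y_Q/(1+y_Q)]$ is $-B/(1+y_Q)^2$, which decreases with $Q$. Hence $D$ is strictly log-concave. It also vanishes at both ends of $[0,1]$ and increases without bound with $B$.

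There is thus a unique $B_c$ at which $\max_QD=1$. For $B\le B_c$ the potential is strictly convex. For $B>B_c$ it has exactly one straight segment, and the overlap jumps at one value of the source.

The conditions $D=1$ and $D'=0$ read

$$BQ(1-Q)=1+\frac1y,\qquad 1-2Q=\frac1{y(1+y)},\qquad y+\ln y=\ln B+B(1-Q).\tag{16}$$

The first two equations give $Q$ and $B$ in terms of $y$. The third then has the root $y\approx3.280$, so that

$$2^d\varphi_c\approx5.246,\qquad Q_c\approx0.464,\qquad \beta_c\epsilon_c\approx d\ln(\sigma/a)-3.77.\tag{17}$$

The critical density and overlap thus reach finite, nonzero plateaus at small tolerance.

### B. Behavior at large tolerance

After $d\to\infty$, let $s\to\infty$ with $b=B\,\mathrm{erfc}(s/2)$ fixed. Since $\mathrm{erfc}(s/2)\sim2e^{-s^2/4}/(s\sqrt\pi)$, Eq. (8) gives $B(\kappa_+-\kappa_-)\to0$. The two bounds in Eq. (14) merge again.

From $y_Q-B(1-Q)=\ln(B/y_Q)$ and $y_Q\le B$, we get $1-Q\le y_Q/B\le1$ and $y_Q/B\to1-Q$. By dominated convergence in Eq. (13), both bounds tend to the convex envelope of

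$$U_\infty(Q)=Q\ln Q+2(1-Q)\ln(1-Q)+Q-\tfrac12bQ^2.\tag{18}$$

Its second derivative is $1/Q+2/(1-Q)-b$, so a jump occurs exactly when $b>3+2\sqrt2$. In the sense of this iterated limit,

$$2^d\varphi_c\simeq\frac{3+2\sqrt2}{\mathrm{erfc}(s/2)},\qquad Q_c=\sqrt2-1.\tag{19}$$

The product $2^d\varphi_c\,\mathrm{erfc}(s/2)$ differs by only about 11% between the two limits, whereas $2^d\varphi_c$ itself grows without bound.

### C. Annealed coupling

When both copies fluctuate, as in Ref. [12], Eq. (12) applies at every tolerance. The second derivative in $t$ of the bracket is $\kappa_+-1/t-2/(1+y)$, where $ye^y=Be^{B-t}$. A first-order transition therefore occurs exactly when $B>B_c^{\rm ann}(s)$, defined by

$$\mathrm{erfc}(s/2)=\inf_{t>0}\Big[\frac1t+\frac2{1+y}\Big].\tag{20}$$

The right-hand side is continuous in $B$, exceeds $1$ at small $B$, and tends to zero at large $B$. Wherever it is at most $1$, the infimum is attained and decreases strictly with $B$, because $y$ increases with $B$.

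Hence $B_c^{\rm ann}(s)$ is unique and **strictly increasing** in $s$. It starts from $B_c^{\rm ann}(0)\approx4.215$. In contrast with the quenched HNC curve in $d=3$, this critical line has no extremum at nonzero tolerance.

### D. Fixed density

The fixed-density potential is the Legendre transform of $P$ with respect to both $\ln\lambda$ and $\beta\epsilon$. Theorem 2 holds for all $\lambda$, so it determines this potential as well. We take $s=0$.

The log-concavity of $D$ holds for any $\lambda$, so at most two phases coexist. Each obeys $\ln y+(y+BQ)=\ln\lambda$, where $y+BQ$ is its total density. The phase with the larger overlap has the smaller $y$ and is therefore strictly denser.

A straight piece of the fixed-density potential would have to lie on a tie line joining two phases of equal density. **There is therefore no straight segment at fixed density**, contrary to the usual picture (Fig. 1 of Ref. [3]).

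Phase separation still occurs. The homogeneous state with $y=B(1-Q)$ and $Q=4/9$ has $D>1$, and is thus unstable, as soon as $B>27/5$. Coexistence then extends over an interval of $\epsilon$.

Imposing a uniform density would instead give Eq. (18) with $b=B$, and a spurious straight segment above $3+2\sqrt2$.

## V. CONCLUSION

We have replaced the approximate description of the tolerance dependence by exact statements for hard spheres. The limit $a\to0$ is a sticky-site model in every dimension, and the HNC scaling proposed for this limit violates an exact inequality. For $d\to\infty$, we have located the quenched critical point at small and large scaled tolerance, and the annealed one at all scaled tolerances.

These results bear on the meaning of the critical point. Göbel *et al.* [13] proved that hard spheres have a unique Gibbs measure, an analytic pressure, strong spatial mixing and optimally mixing block dynamics for all activities below $\lambda_{\rm spec}=(e/2+o(1))^{d/2}$, in our units. The critical point of Eq. (17) has $\lambda_0\approx10^3$, which is far inside this region at large $d$. Its density is also lower than that of the dynamical transition [5] by a factor of order $d$.

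The overlap transition thus occurs in a liquid that is provably not glassy. Optimizing over the tolerance, as in the definition of $T_c^{\max}$, detects excluded-volume effects and need not detect a complex landscape. Likewise, the height of the high-overlap end of the straight segment, used as an estimate of the configurational entropy, is large and positive in this liquid.

Our results have three limitations. At intermediate $s$ the quenched potential is only bounded, so monotonicity of the quenched critical line is not established. The singularity is proved in the limit $d\to\infty$, as in the Kac limit of ordinary fluids [14]; at large finite $d$ we obtain a rise of the overlap over a window of $\beta\epsilon$ whose width tends to zero. Finally, we do not locate the critical point in $d=3$, where it may well fall in the viscous regime.

## APPENDIX: PROOF OF THEOREM 2

The proof reveals the particles in random order. At large $d$, the exclusion interaction is sensitive to very few Fourier modes, and a small initial fraction of the particles already fixes them. This idea is related to the pinning lemma of statistical inference [15].

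### 1. The exclusion operator

Fix $n\ge1$ and consider layers $0,\dots,n$. A point $\xi$ has a position $x\in\Lambda$ and one of three types $\alpha$:

- An *empty* point (e) occupies $x$ in layer 0.
- A *free* point (f) occupies $x$ in layer 1.
- A *bound* point (b) occupies $x$ in layer 0 and $x+u^i$ in layer $i$, for $1\le i\le n$.

The measure $d\xi$ integrates over $x$, sums over types, and averages the marks $u^i$ uniformly over the ball of radius $a$. For a function $\nu(\xi)$, we write $\nu_\alpha(x)$ for its average over the marks of type $\alpha$.

Two points *conflict* if they are closer than $\sigma$ in a common layer. Let $A(\xi,\xi')$ be the indicator of a conflict, and let $A$ also denote the corresponding integral operator. Its row integrals are bounded independently of $d$.

Let $G$ be convolution with the periodized Gaussian of Fourier transform $e^{-\sigma^2k^2/4d}$. Define a symmetric matrix $M$ by

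$$M_{\rm ee}=M_{\rm eb}=M_{\rm bf}=M_{\rm ff}=1,\qquad M_{\rm ef}=0,\qquad M_{\rm bb}=1+J_n,$$

where $J_n=\int_0^\infty e^h[1-(1-\theta)^n]\,dh$. In particular, $J_1=1-\kappa_+$.

**Lemma 1.** *The $L^2$ operator norm of $\nu\mapsto A\nu-\sum_\gamma M_{\alpha\gamma}G^2\nu_\gamma$ tends to zero as $d\to\infty$, uniformly in $L$.*

*Proof.* Fix two types, and let $\hat A_k$ be the Fourier transform of $A$ in the relative position $r$. It depends on the marks. Bounding the operator norm on marks by the Hilbert-Schmidt norm, it suffices to show that the mean square over marks of $\hat A_k-M_{\alpha\gamma}e^{-\sigma^2k^2/2d}$ tends to zero uniformly in $k$.

Write $r=\sigma e^{h/d}\hat r$. Then $dr=e^h\,dh\,d\hat r$, with $d\hat r$ the uniform probability on the sphere. In a given layer the separation is $r+\Delta$, where $\Delta$ is zero, a mark (up to sign), or a difference of two marks. At fixed $h$,

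$$\frac d2\Big(\frac{|r+\Delta|^2}{\sigma^2}-1\Big)=h+\frac{d\,\hat r\cdot\Delta}{\sigma}+\frac{d|\Delta|^2}{2\sigma^2}+o(1)\tag{A1}$$

in probability. The last term tends to a constant. The middle term tends to a Gaussian, and the Gaussians for different layers, or for asymptotically orthogonal directions $\hat r$, are independent.

For a difference of two marks, the constant is $s^2$ and the variance is $2s^2$. This gives the overlap probability $\theta(h)$. The mark average of $A$ therefore converges, for $h\neq0$, to a function $\bar A(h)$ with $\int e^h\bar A\,dh=M_{\alpha\gamma}$.

The region $|h|>h_0$ contributes to $\hat A_k$ a term whose mean square is uniformly small for large $h_0$. Indeed, the region $h<-h_0$ has volume $e^{-h_0}$. For the region $h>h_0$, note that $A$ is bounded by a sum of at most $n+1$ indicators of displaced balls. By Eq. (A1), the coordinate $h$ of a uniform point in such a ball is tight.

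On $|h|\le h_0$, the variance of $\hat A_k$ is at most $\iint|\mathrm{Cov}(A(r),A(r'))|\,dr\,dr'$, for every $k$. This integral tends to zero by dominated convergence, since two random directions are asymptotically orthogonal.

Finally, the mean of $\hat A_k$ is an integral over $h$ of characteristic functions of uniform measures on spheres of radius $\sigma e^{h/d}$. One coordinate of such a measure, multiplied by $\sqrt d/\sigma$, converges in total variation to a standard Gaussian. Each characteristic function therefore differs from $e^{-\sigma^2k^2/2d}$ by $o(1)$, uniformly in $k$. ∎

### 2. Revealing the points

Let $\omega$ be a random set of points with density $\mu(\omega)$ relative to $\sum_Nd\xi_1\cdots d\xi_N/N!$. Its entropy is $\mathrm{Ent}(\omega)=-\mathbb E\ln\mu$. We call $\omega$ *stable* if $\mu(\omega+\xi)\le C\mu(\omega)$, with $C$ independent of $L$ and $d$.

We use two standard facts on point processes [16]. The first is the Georgii-Nguyen-Zessin (GNZ) identity: with $c(\xi,\omega)=\mu(\omega+\xi)/\mu(\omega)$,

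$$\mathbb E\sum_{\xi\in\omega}g(\xi,\omega-\xi)=\mathbb E\int g(\xi,\omega)\,c(\xi,\omega)\,d\xi.$$

Give the points independent uniform times in $[0,1]$, and let $\mathbb E_\tau$ denote conditioning on the points seen up to time $\tau$. By GNZ, points appear at the conditional rate $\nu_\tau(\xi)=\mathbb E_\tau c(\xi,\omega)$. This rate is a martingale in $\tau$ with values in $[0,C]$.

The second fact is the likelihood formula $\mu=\prod_j\nu_{\tau_j^-}(\xi_j)\exp(-\iint\nu_\tau\,d\xi\,d\tau)$. It gives

$$\frac{\mathrm{Ent}(\omega)}{|\Lambda|}=\int_0^1\mathrm{Av}\,I(\nu_\tau)\,d\tau.\tag{A2}$$

Here $\mathrm{Av}\,g=|\Lambda|^{-1}\mathbb E\int g$, where the integral is over $\xi$, or over $x$ for a function of position only. We also set $\|g\|^2=\mathrm{Av}|g|^2$.

Fix a small $\delta>0$. From now on, $o(1)$ refers to the limits $L\to\infty$, $d\to\infty$ and $\delta\to0$, taken in that order.

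Let $\hat\omega_\alpha(k)$ be the sum of $e^{-ik\cdot x}$ over the points of type $\alpha$. We define the coarse-grained density

$$n_\alpha(x)=\frac1{|\Lambda|}\sum_{\sigma^2k^2\le d^{3/2}}e^{-\sigma^2k^2/4d}\,\hat\omega_\alpha(k)\,e^{ik\cdot x}.$$

It is linear in the configuration. The unit ball has Euclidean volume at most $(2\pi e/d)^{d/2}$. Hence, as $L\to\infty$, the number of retained modes divided by $|\Lambda|$ is at most $(e\,d^{-1/4})^d$, which tends to zero.

**Lemma 2.** *If $\omega$ is stable, then $\|G\nu_{\tau,\alpha}-n_\alpha\|=o(1)$ uniformly for $\delta\le\tau\le1-\delta$. Consequently, $\|A\nu_\tau-\sum_\gamma M_{\alpha\gamma}Gn_\gamma\|=o(1)$ and $\|A(\nu_\tau-\nu_\delta)\|=o(1)$.*

*Proof.* Fix $k$ and $\alpha$, and split $\hat\omega$ according to the times of the points. The martingale property gives $\mathbb E_\tau\hat\omega_{>\tau}=(1-\tau)\hat\nu_\tau$. Therefore

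$$\hat\nu_\tau-\hat\omega=\mathbb E_\tau\Big[\frac{\hat\omega_{>\tau}}{1-\tau}-\hat\omega\Big]+\mathbb E_\tau\Big[\hat\omega-\frac{\hat\omega_{\le\tau}}\tau\Big]+\Big[\frac{\hat\omega_{\le\tau}}\tau-\hat\omega\Big].$$

Given $\omega$, each bracket is a sum of independent centered terms, so its mean square is at most $\mathbb E|\omega|/\delta$. Hence $\mathbb E|\hat\nu_\tau-\hat\omega|^2=O(|\Lambda|/\delta)$.

By Parseval's identity, the retained modes contribute $O((e\,d^{-1/4})^d/\delta)$ to the squared norm. On the other modes, $G$ has norm at most $e^{-\sqrt d/4}$ and acts on a bounded function. The two consequences follow from Lemma 1. ∎

Let $\chi_\tau(\xi)$ equal $1$ if $\xi$ conflicts with no point seen up to time $\tau$, and $0$ otherwise.

**Lemma 3.** *Let $\omega$ be stable. Let $\phi(\xi)$ be uniformly bounded and determined by the points seen up to time $\delta$. Then, uniformly for $\delta\le\tau\le1$,*

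$$\mathrm{Av}\big[\phi\,(\chi_\tau e^{\tau A\nu_\delta}-1)\big]=o(1).$$

*Proof.* The indicator $\chi_\tau$ drops to zero at rate $\chi_\tau A\nu_\tau$. The derivative in $\tau$ of the left-hand side is thus

$$\mathrm{Av}\big[\phi\,\chi_\tau e^{\tau A\nu_\delta}A(\nu_\delta-\nu_\tau)\big].$$

This is bounded for all $\tau$, and it is $o(1)$ for $\tau\le1-\delta$ by Lemma 2. The initial value, at $\tau=\delta$, is $O(\delta)$. ∎

**Lemma 4.** *Let $\omega$ be stable and almost surely free of conflicts, and put $m_\alpha=G\nu_{\delta,\alpha}$. Then*

$$\frac{\mathrm{Ent}(\omega)}{|\Lambda|}\le\mathrm{Av}\Big[\sum_\alpha I(m_\alpha)-\frac12\sum_{\alpha\gamma}M_{\alpha\gamma}m_\alpha m_\gamma\Big]+o(1).$$

*Moreover, $0\le m_\alpha\le C$, and $\mathrm{Av}\,m_\alpha$ is the mean density of type $\alpha$.*

*Proof.* For $\tau\ge\delta$, the rate $\nu_\tau$ vanishes where $\chi_\tau=0$, and also where $\nu_\delta=0$. With $q=\nu_\delta e^{\tau A\nu_\delta}$, concavity of $I$ gives

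$$I(\nu_\tau)\le q\chi_\tau-\nu_\tau\ln q.$$

Apply Lemma 3 with $\phi=\nu_\delta$ to the first term, and the martingale property to the second. This yields

$$\mathrm{Av}\,I(\nu_\tau)\le\mathrm{Av}\,I(\nu_\delta)-\tau\,\mathrm{Av}[\nu_\delta A\nu_\delta]+o(1).$$

Insert this in Eq. (A2), using $I\le1$ for $\tau<\delta$. Lemma 1 converts the quadratic term. Jensen's inequality, for the average over marks and for $G$, gives $\mathrm{Av}\,I(\nu_\delta)\le\sum_\alpha\mathrm{Av}\,I(m_\alpha)$. The last two assertions follow from $0\le\nu_\delta\le C$ and from GNZ. ∎

### 3. The liquid among obstacles and the reference liquid

The next argument combines Lemma 3 with Jensen's inequality, in the manner of Jenssen, Joos and Perkins [17].

**Lemma 5.** *Take $n=1$ and a stable process of empty and bound points, with mean bound density $t+o(1)$. The partition function of free spheres among the displaced bound points satisfies*

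$$|\Lambda|^{-1}\mathbb E\ln\Xi_{\rm f}\ge p(\lambda,t)-o(1).$$

*Proof.* Add free spheres in equilibrium at an activity $\lambda'\le\lambda$. The joint process is stable, because one more obstacle increases $1/\Xi_{\rm f}$ by at most a factor $e^\lambda$.

By GNZ, the mean free density $y$ equals $\lambda'$ times the average of $\chi_1$ over points of type f. Apply Lemma 3 with $\phi=e^{-A\nu_\delta}$ on that type, followed by Jensen's inequality. This gives

$$y\ge\lambda'e^{-y-t}-o(1).$$

Thus $y\ge\lambda'\partial_{\lambda'}p(\lambda',t)-o(1)$. Integrate with respect to $d\lambda'/\lambda'$ from $0$ to $\lambda$, using Fatou's lemma. ∎

Without obstacles, Lemma 5 bounds the pressure of the reference from below by $p(\lambda_0,0)-o(1)$. Lemma 4 bounds it from above by

$$\mathrm{Av}\big[I(m)+m\ln\lambda_0-\tfrac12m^2\big]+o(1)\le p(\lambda_0,0)-\tfrac12\|m-B\|^2+o(1),$$

because the integrand is maximal at $m=B$ and has second derivative at most $-1$. Comparing the two bounds and using Lemma 2, the coarse-grained density $n_X$ of the reference satisfies

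$$\|n_X-B\|=o(1),\qquad\rho\to B,\qquad\frac{\mathrm{Ent}(X)}{|\Lambda|}\to I(B)-\frac{B^2}2.\tag{A3}$$

### 4. Upper bound on the quenched pressure

Draw $X$, and then draw a configuration with the weights of Eq. (3). This defines a conflict-free process $\omega$ with $n=1$, in which the sites of $X\setminus S$ are the empty points. Its density is

$$\mu(\omega)=\mu_X(X)\,\zeta^{|S|}\lambda^{N_{\rm f}}/\Xi(X),$$

where $\mu_X$ is the density of the reference and $N_{\rm f}$ is the number of free points. The process is stable, since adding a site increases $\Xi$. Taking logarithms,

$$\mathbb E\ln\Xi=\mathrm{Ent}(\omega)-\mathrm{Ent}(X)+\mathbb E\big[|S|\ln\zeta+N_{\rm f}\ln\lambda\big].$$

By Lemma 4 and Eq. (A3), $P$ is at most $o(1)$ plus the average of

$$\sum_\alpha I(m_\alpha)-I(B)+\frac{B^2-(m_{\rm e}+m_{\rm b})^2}{2}-\frac{m_{\rm f}^2}2-m_{\rm f}m_{\rm b}-\frac{1-\kappa_+}2m_{\rm b}^2+m_{\rm b}\ln\zeta+m_{\rm f}\ln\lambda.$$

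Since $n_{\rm e}+n_{\rm b}=n_X$, we have $\|m_{\rm e}+m_{\rm b}-B\|=o(1)$. When $m_{\rm b}=BQ$ and $m_{\rm e}=B(1-Q)$, the displayed expression is at most $\psi_{\kappa_+}(Q)$. The fields lie in a compact set on which the expression is continuous. Hence $P\le\max\psi_{\kappa_+}+o(1)$.

### 5. Lower bound on the quenched pressure

We first soften the exclusion between bound spheres. For $\eta>0$, define

$$W(S,u)=\sum_{R\subset S}\eta^{|S\setminus R|}\,\mathbf 1\{R+u\text{ has no overlaps}\},\qquad Z_S=\int W\,du_S.$$

Removing the obstacles $S\setminus R$ increases $\Xi_{\rm f}$. Summing over $S\supset R$ then gives

$$\sum_S\zeta^{|S|}\int W(S,u)\,\Xi_{\rm f}(S+u)\,du_S\le(1+\eta\zeta)^{|X|}\,\Xi(X).$$

As a trial distribution, include each site in $S$ independently with probability $Q$, and draw $u$ with density $W/Z_S$. Jensen's inequality gives

$$P\ge\rho\big[H(Q)+Q\ln\zeta-\ln(1+\eta\zeta)\big]+\frac{\mathbb E\ln Z_S+\mathbb E\ln\Xi_{\rm f}}{|\Lambda|}.\tag{A4}$$

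Adding a site to $S$ multiplies $W$ by at most $1+\eta$, and multiplies $Z_S$ by at least $\eta$. The trial process is therefore stable. It remains stable when $n$ conditionally independent copies of $u$ are attached to $S$. Lemma 5 bounds $|\Lambda|^{-1}\mathbb E\ln\Xi_{\rm f}$ from below by $p(\lambda,BQ)-o(1)$.

It remains to estimate $\mathbb E\ln Z_S$. Let $\mathbf 1_X(x)$ indicate that $x$ is at least $\sigma$ away from $X$. Given $S$, let $w(x)$ be the probability that a sphere placed uniformly within $a$ of $x$ avoids all of $S+u$, with $u$ drawn from $W/Z_S$. Then $Z_{S+x}/Z_S\ge\eta+w(x)$. Differentiating in $Q$ and applying GNZ to $X$,

$$\frac{d}{dQ}\frac{\mathbb E\ln Z_S}{|\Lambda|}=\lambda_0\,\mathrm{Av}\Big[\mathbf 1_X\ln\frac{Z_{S+x}}{Z_S}\Big]\ge\lambda_0\,\mathrm{Av}\big[\mathbf 1_X\ln(\eta+w)\big].\tag{A5}$$

We compute the moments of $w$. The quantity $\mathrm{Av}[\mathbf 1_Xw^n]$ is the average of $\chi_1$ over points of type b, in the process carrying $n$ copies of $u$.

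Independent thinning gives $\mathbb E|\hat S(k)-Q\hat X(k)|^2\le\mathbb E|X|$. By Eq. (A3), $n_{\rm b}$ and $n_{\rm e}$ therefore converge in norm to $QB$ and $(1-Q)B$. By Lemma 2, $A\nu_\delta$ converges on type b to $B+QBJ_n$. Lemma 3 then yields

$$\lambda_0\,\mathrm{Av}[\mathbf 1_Xw^n]\to Be^{-QBJ_n}.$$

This also holds for $n=0$, where the left-hand side equals $\rho$.

The numbers $e^{-QBJ_n}$ are the moments of $\Pi=\prod_j[1-\theta(h_j)]$, where the $h_j$ form a Poisson process of intensity $QBe^h$ on $(0,\infty)$. Approximating $\ln(\eta+w)$ uniformly on $[0,1]$ by polynomials, the right-hand side of Eq. (A5) converges to

$$B\,\mathbb E\ln(\eta+\Pi)\ge B\,\mathbb E\ln\Pi=-(1-\kappa_-)B^2Q.$$

The derivative in Eq. (A5) is uniformly bounded, so we may integrate from $Q=0$, where $Z_S=1$. We obtain

$$|\Lambda|^{-1}\mathbb E\ln Z_S\ge-\tfrac12(1-\kappa_-)B^2Q^2-o(1).$$

Inserting this in Eq. (A4) and letting $\eta\to0$ gives $P\ge\psi_{\kappa_-}(Q)-o(1)$ for every $Q$. This completes the proof of part (a).

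### 6. The annealed pressure

The product of $\mathbb E\,\Xi$ and the reference partition function is the partition function of conflict-free empty, bound and free points, with activities $\lambda_0$, $\lambda_0\zeta$ and $\lambda$. This process is stable. Lemma 4, followed by pointwise maximization over the three fields, gives Eq. (12) as an upper bound.

For the lower bound, consider a gas of bound points alone. The argument leading to Eq. (A3) applies to it, with the excluded volume $1$ replaced by $M_{\rm bb}=2-\kappa_+$. For any $t>0$, a suitable activity thus gives a stable, conflict-free process of density $t+o(1)$ and entropy per unit volume $I(t)-\frac12(2-\kappa_+)t^2+o(1)$.

Use this process as the trial distribution for the bound points. Given them, the empty points and the free points form two independent liquids among obstacles. Lemma 5 applies to each, its proof being unchanged for layer 0, and each contributes at least $p(\lambda,t)-o(1)$. The Gibbs variational principle gives Eq. (12) as a lower bound, which proves part (b). ∎
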